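\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\medskip}

\newcommand{\col}{$k$-\textsc{Coloring}\xspace}
\newcommand{\lcol}{\textsc{List} $k$-\textsc{Coloring}\xspace}
\newcommand{\Clique}{\textsc{Clique}\xspace}
\newcommand{\Wone}{\textsf{W[1]}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\title{A short proof that $k$-\textsc{Coloring} is \textsf{W[1]}-hard\\ in $2P_2$-free graphs}
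\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the complexity of \col in $H$-free graphs, parameterized by $k$.
Rzążewski [arXiv, 2026] recently proved that the problem is \Wone-hard in $2P_2$-free graphs and, assuming the ETH, has no algorithm running in time $f(k)\cdot n^{o(k)}$.
This answered a question of Hoàng, Kamiński, Lozin, Sawada, and Shu [Algorithmica, 2010].
We give a short proof of this theorem by a direct reduction from \Clique, in which vertices are points on circles.
The proof uses neither lists nor case analysis, and it also gives hardness in $(2P_2,C_5)$-free graphs.

In a separate section, we shorten the proof of the companion result that \lcol is fixed-parameter tractable in $(P_4+sP_1)$-free graphs.
\end{abstract}

\tableofcontents

\section{Introduction}
Much of the work on graph coloring algorithms concerns \emph{$H$-free graphs}, which are the graphs with no induced copy of $H$; see the survey~\cite{GJPS}.
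As usual, $P_t$ and $C_t$ are the path and the cycle on $t$ vertices, the sign $+$ stands for disjoint union, and $sH$ consists of $s$ disjoint copies of $H$.

When $H$ is a path, the boundary of tractability lies at five vertices.
Hoàng, Kamiński, Lozin, Sawada, and Shu~\cite{HKLSS} solved \col in $P_5$-free graphs in polynomial time for each fixed $k$, and the running time was later brought down to $n^{\Oh(k)}$~\cite{CKPRS}.
In $P_6$-free graphs, the problem is \NP-hard already for $k=5$~\cite{Huang}.
Hoàng et al.\ asked whether the $P_5$-free case is fixed-parameter tractable (\FPT) with respect to $k$.
Couturier, Golovach, Kratsch, and Paulusma~\cite{CGKP12} raised the same question for the smaller class of $2P_2$-free graphs.
Both questions were recently answered in the negative by Rzążewski~\cite{Rz}.

\paragraph{Our results.}
Our purpose is to give a short proof of the main result of~\cite{Rz}, which is Theorem~1.2 there.

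\begin{theorem}[Rzążewski~\cite{Rz}]\label{thm:main}
Parameterized by $k$, the \col problem is \Wone-hard in $2P_2$-free graphs.
Assuming the ETH, there is no computable function $f$ such that it can be solved in time $f(k)\cdot n^{o(k)}$ in $n$-vertex $2P_2$-free graphs.
\end{theorem}

Refutations of the ETH have recently been announced (see~\cite{KPSXZ}), so we point out that what we prove does not depend on its status.
We reduce finding a clique of size $r$ to \col with $k=4r$, in polynomial time.
Thus an $f(k)\cdot n^{o(k)}$-time algorithm for the latter problem would give an $f'(r)\cdot n^{o(r)}$-time algorithm for the former.

A graph is $2P_2$-free exactly when its complement has no induced $C_4$.
Our argument excludes longer cycles from the complement at no extra cost.

\begin{theorem}\label{thm:holes}
For every fixed $g\geq 4$, both conclusions of Theorem~\ref{thm:main} hold for graphs whose complement has no induced cycle of length between $4$ and $g$.
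In particular, they hold for $(2P_2,C_5)$-free graphs.
\end{theorem}

If all these lengths are excluded at once, then the complement is chordal and coloring takes polynomial time~\cite{Gavril}.

We also shorten the proof of the algorithmic counterpart of Theorem~\ref{thm:main}, which is Theorem~1.1 of~\cite{Rz}.
This part is independent of the rest of the paper.

\begin{theorem}[Rzążewski~\cite{Rz}]\label{thm:fpt}
Let $s\geq 0$ be fixed. There is a $2^{\Oh(k^5)}\cdot n^{\Oh(1)}$-time algorithm for \lcol in $n$-vertex $(P_4+sP_1)$-free graphs.
\end{theorem}

The two other hardness results of~\cite{Rz}, on $(P_4+P_2)$-free graphs and on $3$-coloring $P_t$-free graphs, are not considered here.

\paragraph{Our techniques.}
For Theorem~\ref{thm:main}, put $4n$ vertices evenly around a circle, and join two of them if they are at least a quarter of the circle apart.
A $4$-coloring of this graph must cut the circle into four equal arcs.
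There are $n$ ways of doing so, and they encode a choice of one vertex of an $n$-vertex graph.
We take $r$ such circles.
To forbid a pair of choices, we add a vertex that sits on two circles, at a cut point of each choice.
It can join a color class unless both cuts are made.
Finally, an induced $C_4$ in the complement would have to go around one of the circles, and four steps are too few for that.

The plan of using selector gadgets and one vertex per nonedge is due to Rzążewski~\cite{Rz}.
In fact, as graphs, our gadgets are his in other coordinates: with $n=\ell+1$, his vertex $x^i_{a,p}$ is our point $p-an-\frac12$.
The proof in~\cite{Rz} controls the gadgets by lists and verifies $2P_2$-freeness by cases, in three stages.
It then proves two further properties of the lists, again by cases, in order to replace the lists by a clique without creating a $2P_2$.
We make two changes.
A counting argument shows that the lists are unnecessary, which removes the intermediate list problem, the two properties, and the added clique.
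Placing the nonedge vertices on the same circles as the selectors then reduces $2P_2$-freeness to one observation about distances.

The selector itself is a \emph{circular clique}, a standard object in circular coloring~\cite{Zhu}.
With one more point on the circle, it becomes the critical $2P_2$-free graph of Hoàng, Moore, Recoskie, Sawada, and Vatshelle~\cite{HMRSV}, whose $C_5$-free analogues were found by Cameron and Hoàng~\cite{CH}.
Gadgets drawn on a circle were also used by Jiang and Zhang~\cite{JZ} to show that partitioning a unit $2$-interval graph into $k$ cliques is \Wone-hard.

For Theorem~\ref{thm:fpt}, we keep the strategy of~\cite{Rz}: find a large induced cograph and delete one of its components.
We give the components weights, which lets a one-paragraph descent replace the extraction lemma for set systems used there.
We also prove the $n^{\Oh(k^3)}$ bound needed for small instances, following the scheme of~\cite{HKLSS,CGKP15}.

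\section{Preliminaries}
We abbreviate $\{1,\ldots,n\}$ to $[n]$.

\paragraph{Graph theory.}
The complement of $G$ is $\overline G$.
Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$.
A vertex is \emph{complete} to a set if it is adjacent to all its elements, and \emph{anticomplete} to it if it is adjacent to none.
An instance $(G,L)$ of \lcol asks for a proper coloring in which each vertex $v$ gets a color from its list $L(v)\subseteq[k]$.

\paragraph{Parameterized complexity, \Wone-hardness, and ETH.}
Our terminology follows~\cite{book}.
An instance $(F,r)$ of \Clique asks whether the graph $F$ has $r$ pairwise adjacent vertices.
The following is the only external result needed for Theorems~\ref{thm:main} and~\ref{thm:holes}.

\begin{theorem}[\cite{DF,CHKX}]\label{thm:clique}
\Clique is \Wone-hard with respect to $r$.
Assuming the ETH, it has no algorithm running in time $f(r)\cdot n^{o(r)}$ on $n$-vertex graphs, for any computable $f$.
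\end{theorem}

\section{\texorpdfstring{$k$-\textsc{Coloring} in $2P_2$-free graphs}{k-Coloring in 2P2-free graphs}}
Fix an integer $g\geq 4$. A reader interested only in Theorem~\ref{thm:main} can take $g=4$ throughout.

\paragraph{Points on a circle.}
For an integer $n\geq 2$, let $\Gamma=\mathbb R/gn\mathbb Z$ be the circle of length $gn$.
Two points are \emph{close} if their distance along $\Gamma$ is at most $n-1$.
All arcs are closed.

\begin{lemma}\label{lem:circle}
The following hold for points of $\Gamma$.
\begin{enumerate}[(a)]
\item Every finite set of pairwise close points lies in an arc of length $n-1$.
\item In every cyclic sequence of at most $g$ points in which consecutive terms are close, there is a term whose predecessor and successor are close.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix a point $a$ of the set, and represent all its points by reals in $[a-(n-1),a+(n-1)]$.
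This interval is shorter than half of $\Gamma$, so distances in it agree with distances along $\Gamma$.
Hence the largest and the smallest representative differ by at most $n-1$.

(b) Represent the sequence $a_1,\ldots,a_m,a_1$ by reals $b_1,\ldots,b_{m+1}$ with $|b_{h+1}-b_h|\leq n-1$ for all $h$.
Then $b_{m+1}-b_1$ is a multiple of $gn$ of absolute value at most $m(n-1)<gn$, so $b_{m+1}=b_1$.
If $b_h$ is smallest, then its cyclic predecessor and successor both lie in $[b_h,b_h+n-1]$.
\end{proof}

The circle has $gn$ \emph{half-integer} points $\frac12,\frac32,\ldots$
An arc of length $n-1$ contains at most $n$ of them.
If it contains exactly $n$, then it has the form $B(t)=[t+\frac12,\,t+n-\frac12]$ for an integer $t$, and we call it a \emph{block}.
For $t\in[n]$, the \emph{tiling with offset $t$} consists of the $g$ blocks
\[
B(t),\ B(t+n),\ \ldots,\ B(t+(g-1)n).
\]
These $n$ tilings are exactly the ways to partition the half-integer points into blocks. Moreover,
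\begin{equation}\label{eq:tiling}
\text{the tiling with offset $t$ covers each of the points $1,\ldots,n$ except $t$.}
\end{equation}

\begin{theorem}\label{thm:reduction}
Given an $n$-vertex graph $F$ and an integer $r$ with $2\leq r\leq n$, one can construct in polynomial time a graph $G$ on $\Oh(n^4)$ vertices such that
\begin{itemize}
\item $G$ is $gr$-colorable if and only if $F$ has a clique of size $r$, and
\item $\overline G$ has no induced cycle of length between $4$ and $g$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $V(F)=[n]$, and take $r$ disjoint copies $\Gamma_1,\ldots,\Gamma_r$ of $\Gamma$.

\paragraph{Construction.}
The graph $G$ has two kinds of vertices.
\begin{itemize}
\item For each $i\in[r]$, the \emph{selector} $X_i$ has one vertex at each half-integer point of $\Gamma_i$. Let $X=X_1\cup\cdots\cup X_r$.
\item For all $1\leq i<j\leq r$ and all $p,q\in[n]$ with $pq\notin E(F)$, including $p=q$, there is a \emph{nonedge vertex} $y^{i,j}_{p,q}$.
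It lies both at the point $p$ of $\Gamma_i$ and at the point $q$ of $\Gamma_j$. Let $Y$ be the set of these vertices.
\end{itemize}
Two distinct vertices are \emph{nonadjacent} if both belong to $Y$, or if they lie at close points of a common circle.
All other pairs are adjacent.
There are at most $grn+r^2n^2=\Oh(n^4)$ vertices.
Since the points $1,\ldots,n$ are pairwise close, the following hold for every $i\in[r]$.
\begin{enumerate}[(P1)]
\item Two vertices lying on $\Gamma_i$ are nonadjacent if and only if their positions on $\Gamma_i$ are close.
\item A vertex of $X_i$ is adjacent to every vertex that does not lie on $\Gamma_i$.
\end{enumerate}

\paragraph{Equivalence of instances.}
We check the two directions in turn.

\begin{claim}
If $F$ has a clique $\{t_1,\ldots,t_r\}$, then $G$ is $gr$-colorable.
\end{claim}
\begin{claimproof}
On each $\Gamma_i$, take the tiling with offset $t_i$.
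This gives $gr$ blocks, and by (P1) the vertices lying in any one of them form an independent set.
The blocks cover $X$.
By~\eqref{eq:tiling}, they miss $y^{i,j}_{p,q}$ only if $p=t_i$ and $q=t_j$, which is impossible because $t_it_j\in E(F)$.
So $gr$ independent sets cover $V(G)$.
\end{claimproof}

\begin{claim}
If $G$ is $gr$-colorable, then $F$ has a clique of size $r$.
\end{claim}
\begin{claimproof}
Fix a proper $gr$-coloring.
By (P2) and (P1), a color class that meets $X_i$ lies entirely on $\Gamma_i$, at pairwise close points.
By Lemma~\ref{lem:circle}(a), it lies in an arc of $\Gamma_i$ of length $n-1$.
So every class has at most $n$ vertices in $X$.
As $|X|=grn$, every class has exactly $n$.
Hence each class lies in a block and contains all the vertices of $X$ in that block.

The blocks obtained on $\Gamma_i$ therefore partition $X_i$, so they form a tiling. Let $t_i\in[n]$ be its offset.
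If $t_it_j\notin E(F)$ for some $i<j$, then the vertex $y^{i,j}_{t_i,t_j}$ exists.
By~\eqref{eq:tiling}, it lies in none of the blocks, and thus in no color class, a contradiction.
So $t_1,\ldots,t_r$ are pairwise adjacent, and in particular distinct.
\end{claimproof}

\paragraph{$2P_2$-freeness.}
It remains to look at short cycles in the complement.

\begin{claim}
$\overline G$ has no induced cycle of length between $4$ and $g$.
\end{claim}
\begin{claimproof}
Suppose that $Q$ is such a cycle.
As $Y$ is a clique of $\overline G$, the cycle has at most two vertices in $Y$, and if it has two, they are consecutive.
Thus $Q-Y$ is connected, and every vertex of $Q$ in $Y$ has a neighbor in $Q-Y$.
By (P2), it follows that $Q-Y$ is contained in a single $X_i$ and that all of $Q$ lies on $\Gamma_i$.
By (P1), two vertices of $Q$ are then adjacent in $\overline G$ exactly when they are close on $\Gamma_i$.
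Now Lemma~\ref{lem:circle}(b) gives a chord of $Q$, a contradiction.
\end{claimproof}

The three claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:holes}]
Instances of \Clique with $r<2$ or $r>n$ are trivial.
For the others, Theorem~\ref{thm:reduction} is a polynomial-time reduction to \col with $k=gr$.
It turns an algorithm with running time $f(k)\cdot |V(G)|^{o(k)}$ into one for \Clique with running time $f'(r)\cdot n^{o(r)}$, where $f'$ is computable if $f$ is.
So both lower bounds follow from Theorem~\ref{thm:clique}.
Since $\overline{C_4}=2P_2$ and $\overline{C_5}=C_5$, the graph $G$ is $2P_2$-free for $g=4$ and $(2P_2,C_5)$-free for $g=5$.
\end{proof}

\section{\texorpdfstring{\textsc{List} $k$-\textsc{Coloring} in $(P_4+sP_1)$-free graphs}{List k-Coloring in (P4+sP1)-free graphs}}
We turn to Theorem~\ref{thm:fpt}.
We may assume that $s\geq1$, as $P_4$-free graphs are $(P_4+P_1)$-free.
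Below, $(G,L)$ is an instance of \lcol in which $G$ is $(P_4+sP_1)$-free and has $n\geq2$ vertices.
Hidden constants may depend on $s$. Put
\[
q=2^k\bigl(k(s+1)+2\bigr) \qquad\text{and}\qquad M=sq^{2k+1}=2^{\Oh(k^2)}.
\]

\paragraph{Basic tools.}
We use three facts about \emph{cographs}, that is, $P_4$-free graphs.
A connected cograph with at least two vertices splits into two nonempty parts with all edges between them~\cite{CLS}.
A largest independent set of a cograph can be found in polynomial time~\cite{CLS}.
Finally, \lcol in cographs takes time $2^{\Oh(k)}\cdot n^{\Oh(1)}$~\cite{JS}.

\paragraph{Deleting a component.}
The first lemma shrinks instances that have a large independent set.

\begin{lemma}\label{lem:delete}
Given an independent set $X$ of $G$ with $|X|\geq M$, in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ we can find either a clique of size $k+1$ or a nonempty set $Z$ such that $(G-Z,L)$ is equivalent to $(G,L)$.
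\end{lemma}
\begin{proof}
For each vertex $v$, let $A_v$ be the smaller of $X\cap N(v)$ and $X\setminus N(v)$, with ties broken arbitrarily.
The \emph{type} of $v$ records which of the two was taken.

\begin{claim}\label{clm:adjacent}
If $u,v$ have the same type, $A_u\neq A_v$, and $|A_u\cap A_v|\geq s$, then $uv\in E(G)$.
\end{claim}
\begin{claimproof}
We have $u,v\notin X$, because $A_x=\emptyset$ for $x\in X$.
As $|A_u|,|A_v|\leq|X|/2$, we get $|X\setminus(A_u\cup A_v)|\geq|A_u\cap A_v|\geq s$.
So $u$ and $v$ have a common neighbor $x'$ and $s$ common nonneighbors in $X$.
Some $x\in X$ is adjacent to exactly one of them, say to $u$.
If $uv\notin E(G)$, then the path $x,u,x',v$ and the $s$ nonneighbors induce $P_4+sP_1$.
\end{claimproof}

Start with $S=X$. While some vertex $v$ satisfies $|S|/q<|S\cap A_v|<|S|$, replace $S$ by $S\cap A_v$.
The sets $A_v$ used are distinct, since the earlier ones contain the current $S$ and the next one does not.
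If $2k+1$ steps are made, these sets share at least $M/q^{2k+1}=s$ elements.
Then Claim~\ref{clm:adjacent} gives a clique on $k+1$ vertices of the same type, and we return it.
Otherwise the process stops with $|S|\geq sq$.

Give each set $U\subseteq V(G)$ the \emph{weight} $w(U)=q|U\cap S|/|S|$, so that the total weight is $q$.
Since the process has stopped, every vertex $v$ satisfies $w(N(v))\leq1$ or $w(V(G)\setminus N(v))\leq1$.
Let $W$ consist of the vertices with $w(N(v))\leq 1$, and let $D=V(G)\setminus W$.
Then $S\subseteq W$, and $w(N[v])\leq1$ for all $v\in W$.

An induced $P_4$ in $G[W]$ would leave weight at least $q-4\geq1$, and hence at least $s$ vertices of $S$, outside its closed neighborhood.
So $G[W]$ is a cograph. By a \emph{component} we will mean a component of $G[W]$.
Each component has weight at most $1$.
Indeed, it is either a single vertex or has two parts with all edges between them.
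In the latter case, its vertices from $S$ lie in one part, and so in the neighborhood of a vertex of the other.

\begin{claim}\label{clm:miss}
For every $x\in D$, the components to which $x$ is not complete have total weight at most $s+1$.
\end{claim}
\begin{claimproof}
If $x$ is anticomplete to all these components, their total weight is at most $w(V(G)\setminus N(x))\leq1$.
Otherwise, some component $C$ has an edge $uv$ such that $x$ is adjacent to $u$ but not to $v$.
As $w(N(x))>1\geq w(C)$, the vertex $x$ has a neighbor $u'$ in another component $C'$, and $v,u,x,u'$ is an induced path.
Nonneighbors of $x$ in $s$ further components would extend this path to an induced $P_4+sP_1$.
So there are at most $s+1$ components to which $x$ is not complete.
\end{claimproof}

For $K\subseteq[k]$, call a component \emph{$K$-bad} if it cannot be colored from the lists $L(v)\cap K$.
Call $K$ \emph{light} if the $K$-bad components have total weight at most $k(s+1)+1$.
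As $2^k(k(s+1)+1)<q$, some component $Z$ is not $K$-bad for any light $K$.
We find it with at most $2^kn$ calls to the algorithm for cographs.

It remains to extend any list coloring $\phi$ of $G-Z$ to $G$.
Let $K=[k]\setminus\phi(D)$, and pick one vertex of $D$ of each color in $\phi(D)$.
Every $K$-bad component other than $Z$ uses a color from $\phi(D)$, so one of the picked vertices is not complete to it.
By Claim~\ref{clm:miss} and $w(Z)\leq1$, the set $K$ is light.
Thus $Z$ has a list coloring that uses only colors from $K$. Since $N(Z)\subseteq D$, this coloring extends $\phi$.
\end{proof}

\paragraph{Small instances.}
The second lemma handles what is left after the deletions.

\begin{lemma}\label{lem:xp}
The instance $(G,L)$ can be solved in time $n^{\Oh(k^3)}$.
\end{lemma}
\begin{proof}
We recurse on $k$. The case $k=0$ is trivial, and cographs are solved directly.
Otherwise, take an induced $P_4$ and a maximal independent set outside its closed neighborhood.
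Together they form a dominating set $\{d_1,\ldots,d_m\}$ with $m\leq s+3$.
Guess its list coloring, and remove the color of each $d_i$ from the lists of its neighbors.
Let $U_i$ consist of the remaining vertices whose first neighbor in this sequence is $d_i$, and let $U_{>i}=\bigcup_{j>i}U_j$.

Suppose that $\phi$ is a solution.
For $i\in[m]$ and a color $c$, let $B_{i,c}$ be the set of vertices of $U_{>i}$ that have a neighbor of color $c$ in $U_i$.
Take a minimal set $J\subseteq U_i\cap\phi^{-1}(c)$ with $N(J)\cap U_{>i}=B_{i,c}$.
Each $a\in J$ has a neighbor $a'\in U_{>i}$ that is adjacent to no other vertex of $J$.
If $|J|>k(s+1)$, then some $s+2$ of these neighbors, say $a'_1,\ldots,a'_{s+2}$, have the same color.
Then the path $a'_1,a_1,d_i,a_2$ and the vertices $a'_3,\ldots,a'_{s+2}$ induce $P_4+sP_1$.
So $|J|\leq k(s+1)$, and we can guess all the sets $B_{i,c}$ among $n^{\Oh(k^2)}$ possibilities.

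For all $i$ and $c$, remove $c$ from the lists in $B_{i,c}$, and from the list of each vertex of $U_i$ with a neighbor in $U_{>i}\setminus B_{i,c}$.
For the correct guess, $\phi$ still respects the lists.
For every guess, adjacent vertices in distinct sets $U_i$ now have disjoint lists, so the graphs $G[U_i]$ can be colored independently.
Each of them has at most $k-1$ available colors, as it has lost the color of $d_i$.
The recursion has depth at most $k$ and makes $n^{\Oh(k^2)}$ calls at each node.
\end{proof}

\paragraph{Wrapping up the proof.}
The two lemmas combine as follows.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Suppose that $n\geq kM$. If $G$ is $k$-colorable, then it has an independent set of size $M\geq s$.
We can search for such a set in polynomial time: for each independent set $T$ of size $s$, add to $T$ a largest independent set of the cograph $G-N[T]$.
If the search fails, we reject.
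Otherwise we apply Lemma~\ref{lem:delete}, and either reject because of a clique or delete $Z$ and repeat.
After at most $n$ rounds, fewer than $kM$ vertices remain, and Lemma~\ref{lem:xp} finishes in time $(kM)^{\Oh(k^3)}=2^{\Oh(k^5)}$.
\end{proof}

As in~\cite{Rz}, the deletion lemma also shows that there are finitely many minimal $(P_4+sP_1)$-free graphs that are not $k$-colorable.
If such a graph had more than $kM$ vertices, a $k$-coloring of all but one of them would give an independent set of size $M$.
Either outcome of Lemma~\ref{lem:delete}, applied with all lists equal to $[k]$, would then contradict minimality.

\end{document}
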